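\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\OPT}{\ensuremath{\textnormal{\textsc{Opt}}}\xspace}
\newcommand{\ALG}{\ensuremath{\textnormal{\textsc{Alg}}}\xspace}
\newcommand{\SOA}{\ensuremath{\textnormal{\textsc{Soa}}}\xspace}
\newcommand{\FPM}{\textnormal{\textsc{Fpm}}\xspace}
\newcommand{\MTF}{\textnormal{\textsc{Mtf}}\xspace}
\newcommand{\TS}{\textnormal{\textsc{TimeStamp}}\xspace}
\newcommand{\LUP}{\ensuremath{\mathsf{LUP}_1}\xspace}
\newcommand{\fd}{\mathsf{d}}
\newcommand{\fo}{\mathsf{o}}
\newcommand{\fn}{\mathsf{n}}
\newcommand{\half}{\tfrac12}

\title{A 3.247-Competitive Algorithm for List Update with Uniform Costs,\\ and the Impossibility of Ratio 3}
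\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study deterministic online algorithms for List Update when every swap of adjacent items costs~$1$. The optimal competitive ratio was known to lie between $3$ and $3.3904$, and we improve both bounds. We give an algorithm \textsc{Stay-Or-Advance} (\SOA) with ratio at most $4\cos^2(\pi/7)<3.247$. We also prove that, for an absolute constant $\delta>0$, no deterministic algorithm is $(3+\delta)$-competitive. This answers in the negative the question whether ratio $3$ is attainable.
\end{abstract}

\section{Introduction}

\paragraph{The List Update problem.}
An algorithm for \emph{List Update} keeps $n$ items in a linear list and serves a sequence of requests to them. It pays for each request according to the position of the requested item, and between requests it may swap adjacent items. A deterministic online algorithm \ALG is \emph{$c$-competitive} if $\ALG(\sigma)-c\cdot\OPT(\sigma)$ is bounded from above over all request sequences $\sigma$, where \OPT denotes the offline optimum. In the model of Sleator and Tarjan~\cite{ST}, moving the requested item forward is free, and \textsc{Move-To-Front} (\MTF) attains the optimal ratio~$2$.

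\paragraph{The uniform cost model.}
We consider the model \LUP, also called $P^1$, in which all swaps cost $1$. Reingold, Westbrook and Sleator~\cite{RWS} proved a lower bound of $3$ for it. For three decades the best upper bound was $4$, the ratio of \MTF. Basiak, Bienkowski, B\"ohm, Chrobak, Je\.z, Sgall and Tatarczuk~\cite{FPM} lowered it to $\frac18(23+\sqrt{17})\approx3.3904$ with their algorithm \textsc{Full-Or-Partial-Move} (\FPM). To our knowledge, these are the best bounds to date. The same authors found, by computer search, $3$-competitive algorithms for lists of at most six items, and asked whether ratio $3$ can be achieved in general.

\paragraph{Our main results.}
An access to position $i$ costs $i$ in the \emph{full cost} model and $i-1$ in the \emph{partial cost} model. Our two theorems hold in both.

\begin{theorem}\label{thm:upper}
Let $R=4\cos^2(\pi/7)\approx3.24698$. The deterministic online algorithm \SOA satisfies $\SOA(\sigma)\le R\cdot\OPT(\sigma)$ for every list and every request sequence $\sigma$.
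\end{theorem}

\begin{theorem}\label{thm:lower}
There are constants $\delta>0$ and $n_0$ such that, for every $n\ge n_0$, no deterministic online algorithm for \LUP on $n$ items is $(3+\delta)$-competitive, even with an additive constant depending on $n$.
\end{theorem}

Neither proof uses computer assistance. The constant $\delta$ that we obtain is very small, and the exact optimal ratio remains undetermined.

\paragraph{Technical challenges and new ideas.}
On two items, ratio $3$ is achieved by letting the rear item pass the front one at its second request in a row. Both theorems come from studying the conflicts that arise when this rule is applied to all pairs at once.

Our algorithm is built on the framework of~\cite{FPM}. From there we take the work functions of item pairs, the classification of pairs by modes and flavors, and the use of a convex combination to analyze a choice between two actions. One of our actions is essentially the partial move of \FPM, which is closely related to the move of \TS~\cite{Albers}. Used alone, this action may swap two alternately requested items at every request. \FPM ends such an alternation by an occasional move to the front. We end it in the opposite way: the requested item \emph{stays} where it is, while its target is refreshed. This does less damage to the other pairs, and it leaves only five pair states to analyze.

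The lower bound shows that some damage is unavoidable. For intuition, take two items $x,y$ and four large blocks $V_1,\dots,V_4$, and repeat the sequence
\begin{equation}\label{eq:pattern}
 V_1^2\;\, y\;\, V_2^2\;\, x\;\, V_3^2\;\, y\;\, V_4^2\;\, x ,
\end{equation}
where $V_i^2$ requests each item of $V_i$ twice. Suppose that the two-item rule is obeyed by all pairs formed by $x$ or $y$ and a block item. By transitivity, $x$ and $y$ are then swapped at each of their requests, and this pair has ratio $4$. An algorithm that wants to avoid this must break the rule on a whole block.

The difficulty is to punish \emph{every} deviation from the rule, against the true optimum rather than the sum of the pairwise optima. We start in the classical way, by requesting the last item of the list and averaging over offline strategies (cf.~\cite{RWS}). We use three strategies whose total cost is about the online cost. We then show that passing too early makes one of them cheaper, and passing too late makes the other two cheaper. A separate procedure returns the game to its starting position at almost no loss, so that the construction can be repeated.

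\paragraph{Related work.}
With free forward moves, the optimal randomized ratio lies between $1.5$~\cite{Teia} and $1.6$~\cite{COMB}. Randomized algorithms for the models $P^d$, where a swap costs $d$, are studied in~\cite{RWS,AJ}. The decomposition of costs into pairs goes back to Bentley and McGeoch~\cite{BM}, and work functions were applied to List Update by Anderson et al.~\cite{AHKRS}. Ordering items by the times of selected past requests, as \SOA does, is the idea behind the critical requests of Amb\"uhl, G\"artner and von Stengel~\cite{AGS}. One of our offline strategies uses rearrangements similar to the subset transfers of Reingold and Westbrook~\cite{RW}. Recent work addresses other variants, such as i.i.d.\ requests~\cite{Coester} and requests with time windows or delays~\cite{ALS}.

\section{Preliminaries}

\paragraph{Model.}
Steps are numbered $1,2,\dots$, and $\sigma^t$ is the item requested in step $t$. An algorithm first pays for the access and then may rearrange its list. The cheapest way to turn one list into another uses one swap for each pair that the two lists order differently. Unless stated otherwise, we use partial costs. Passing to full costs adds the number of requests to the cost of every algorithm, so it suffices to prove Theorem~\ref{thm:upper} for partial costs.

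\paragraph{Notation.}
We write $y\prec x$ if $y$ is ahead of $x$ in the online list, and we then call $y$ the \emph{front} item and $x$ the \emph{rear} item of the pair $\{x,y\}$. The partial cost of an algorithm is a sum over pairs. A pair is charged $1$ whenever its rear item is requested, and $1$ whenever it is swapped.

\subsection{Work Functions}

This subsection and the next recall tools from~\cite{FPM}. For a pair $\{x,y\}$, let $W(xy)$ and $W(yx)$ be the minimum costs of serving the past requests to $x$ and $y$ on a two-item list and ending in the indicated order. At the start, the value is $0$ for the initial order and $1$ for the other one. A request to $x$ does not change $W(xy)$, and it replaces $W(yx)$ by $\min\{W(xy),W(yx)\}+1$. The two values always differ by at most $1$. Let $w^{xy}$ be their average.

If $y\prec x$, the \emph{mode} of the pair is $\alpha$, $\beta$ or $\gamma$ according to whether $W(yx)$ is smaller than, equal to, or larger than $W(xy)$. The update rule gives the following.

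\begin{observation}\label{obs:modes}
A request to the rear item changes the mode by $\alpha\to\beta$, $\beta\to\gamma$, $\gamma\to\gamma$. A request to the front item changes it by $\gamma\to\beta$, $\beta\to\alpha$, $\alpha\to\alpha$. The increase $\Delta w^{xy}$ is $\half$ if the request changes the mode, and $0$ otherwise. A subsequent swap of the pair exchanges $\alpha$ with $\gamma$ and preserves $\beta$.
\end{observation}

\subsection{Lower Bound on OPT}

\begin{lemma}[\cite{FPM}]\label{lem:opt}
The sum of $\Delta w^{xy}$ over all pairs and all steps is at most $\OPT(\sigma)$.
\end{lemma}

\begin{proof}
The value $w^{xy}$ starts at $\half$ and ends at no more than $\min\{W(xy),W(yx)\}+\half$. This minimum is at most the part of the cost of \OPT that is charged to $\{x,y\}$.
\end{proof}

\section{Algorithm Stay-Or-Advance}

For each item $x$, algorithm \SOA stores a \emph{key} $\kappa_x$ and a \emph{target} $\theta_x>\kappa_x$. These $2n$ integers are distinct, and the list is always sorted by decreasing keys. The $i$-th item of the initial list has key $-2i$ and target $-2i+1$.

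\paragraph{Serving a request.}
When $z$ is requested in step $t$, \SOA accesses it and performs one of two actions.
\begin{itemize}
\item \emph{Advance}: set $\kappa_z\leftarrow\theta_z$, move $z$ forward to the place given by its new key, and then set $\theta_z\leftarrow t$.
\item \emph{Stay}: leave $\kappa_z$ and the list unchanged, and set $\theta_z\leftarrow t$.
\end{itemize}
An algorithm that always advances sorts the items by their second most recent requests, as \TS does.

\paragraph{Flavors and states.}
A pair with $y\prec x$ has one of three \emph{flavors}, which describe the relative position of the intervals $[\kappa_x,\theta_x]$ and $[\kappa_y,\theta_y]$:
\[
\fd\ \text{(disjoint): } \theta_x<\kappa_y,\qquad
\fo\ \text{(overlapping): } \kappa_y<\theta_x<\theta_y,\qquad
\fn\ \text{(nested): } \theta_y<\theta_x .
\]
The \emph{state} of a pair is its mode with its flavor as a superscript. All pairs start in state $\alpha^\fd$.

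\paragraph{Choosing the action.}
Let $p=2\cos(\pi/7)-1\approx0.8019$. The number $u=2\cos(\pi/7)$ is a root of $u^3-u^2-2u+1$, that is, $(u-1)(u^2-2)=1$. Hence
\begin{equation}\label{eq:p}
R=(1+p)^2=2+1/p .
\end{equation}
Let $N(\xi)$ be the number of items $y\prec z$ such that $\{y,z\}$ is in state $\xi$ just before the request to $z$. Algorithm \SOA stays if
\begin{equation}\label{eq:rule}
(2+p)\,N(\alpha^\fo)+N(\beta^\fo)\;>\;\frac{N(\beta^\fn)+N(\gamma^\fn)}{p},
\end{equation}
and it advances otherwise.

\section{Analysis of Stay-Or-Advance}

We first determine how the states change. We then assign potentials to the states and bound the amortized cost of a step.

\subsection{State Transitions}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
\textbf{State before the request} & $\alpha^\fd$ & $\alpha^\fo$ & $\beta^\fo$ & $\beta^\fn$ & $\gamma^\fn$\\
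\hline\hline
Rear item requested, advance & $\beta^\fn\ (1)$ & $\beta^\fo\ (2)$ & $\alpha^\fo\ (2)$ & $\alpha^\fd\ (2)$ & $\alpha^\fd\ (2)$\\
Rear item requested, stay & $\beta^\fn\ (1)$ & $\beta^\fn\ (1)$ & $\gamma^\fn\ (1)$ & $\gamma^\fn\ (1)$ & $\gamma^\fn\ (1)$\\
Front item requested & $\alpha^\fd$ & $\alpha^\fd$ or $\alpha^\fo$ & $\alpha^\fd$ or $\alpha^\fo$ & $\alpha^\fo$ & $\beta^\fo$\\
\hline
\end{tabular}
\caption{The new state of a pair, with the cost charged to it in parentheses. A request to the front item is free for the pair.}
\label{tab:trans}
\end{table}

\begin{lemma}\label{lem:trans}
Only the five states in Table~\ref{tab:trans} occur, and they change as the table shows. A pair that does not contain the requested item keeps its state.
\end{lemma}

\begin{proof}
The last statement holds because a step changes only the key and the target of the requested item $z$. For a pair $\{y,z\}$, the modes follow from Observation~\ref{obs:modes}, so we need to check only the flavors and the swaps. Below, $\kappa_z$ and $\theta_z$ denote the values before the step. Note that the new target of $z$ is the largest of all stored numbers.

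Suppose that $y\prec z$. If the pair is not swapped, its new flavor is $\fn$. This happens when $z$ stays, and also when $z$ advances and the flavor is $\fd$. If $z$ advances and the flavor is $\fo$ or $\fn$, then its new key $\theta_z$ exceeds $\kappa_y$, and the pair is swapped. For flavor $\fo$ the new key is below $\theta_y$, and the new flavor is $\fo$. For flavor $\fn$ it is above $\theta_y$, and the new flavor is $\fd$.

Suppose that $z\prec y$. The pair is not swapped, and its new flavor is $\fd$ or $\fo$. Flavor $\fd$ is preserved, since keys never decrease. If the flavor was $\fn$, then the new key of $z$ is at most $\theta_z<\theta_y$, and the new flavor is $\fo$.

The five states include the initial one and are closed under these transitions.
\end{proof}

\subsection{Amortized Analysis}

The potential $\Phi_{xy}$ of a pair depends on its state as in the first row of Table~\ref{tab:amort}. The \emph{amortized cost} of a pair in a step is the cost charged to it plus $\Delta\Phi_{xy}$. The other rows of the table follow from Table~\ref{tab:trans}, Observation~\ref{obs:modes} and~\eqref{eq:p}.

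\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
\textbf{State} & $\alpha^\fd$ & $\alpha^\fo$ & $\beta^\fo$ & $\beta^\fn$ & $\gamma^\fn$\\
\hline\hline
Potential & $0$ & $R-1$ & $\frac R2+p$ & $\frac R2-1$ & $R-1$\\
\hline
Rear: amortized cost $c_{\rm stay}$ & $\frac R2$ & $1-\frac R2$ & $\frac R2-p$ & $\frac R2+1$ & $1$\\
Rear: difference $c_{\rm adv}-c_{\rm stay}$ & $0$ & $2+p$ & $1$ & $-1/p$ & $-1/p$\\
Rear: $R\cdot\Delta w$ & $\frac R2$ & $\frac R2$ & $\frac R2$ & $\frac R2$ & $0$\\
\hline
Front: largest amortized cost & $0$ & $0$ & $\frac R2-1-p$ & $\frac R2$ & $1+p-\frac R2$\\
Front: $R\cdot\Delta w$ & $0$ & $0$ & $\frac R2$ & $\frac R2$ & $\frac R2$\\
\hline
\end{tabular}
\caption{Potentials, and amortized costs of requests to the rear and the front item of a pair.}
\label{tab:amort}
\end{table}

\begin{lemma}\label{lem:step}
In every step, the total amortized cost of all pairs is at most $R\sum_{\{x,y\}}\Delta w^{xy}$.
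\end{lemma}

\begin{proof}
Let $z$ be requested. Pairs without $z$ contribute $0$ to both sides. Each pair with front item $z$ satisfies the inequality on its own, by the last two rows of Table~\ref{tab:amort}.

For a pair with rear item $z$, the table gives in every state
\begin{equation}\label{eq:mix}
c_{\rm stay}+p\,(c_{\rm adv}-c_{\rm stay})=R\cdot\Delta w .
\end{equation}
For $\alpha^\fo$ this is the identity $1+p(2+p)=R$, and the other four cases are immediate. The sum of $c_{\rm adv}-c_{\rm stay}$ over these pairs equals the left side of~\eqref{eq:rule} minus its right side. Thus \SOA picks the action whose total amortized cost on these pairs is smaller. Since $0<p<1$, this total is at most $(1-p)\sum c_{\rm stay}+p\sum c_{\rm adv}$, which equals $R\sum\Delta w$ by~\eqref{eq:mix}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The potentials are non-negative and start at $0$. Sum Lemma~\ref{lem:step} over all steps and apply Lemma~\ref{lem:opt}.
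\end{proof}

\section{Ratio 3 Is Not Attainable}

Fix a deterministic online algorithm \ALG. Section~\ref{sec:adv} defines the adversary, and Section~\ref{sec:off} defines three offline strategies. Section~\ref{sec:proof} derives Theorem~\ref{thm:lower} from two lemmas, which are proved in Sections~\ref{sec:reset} and~\ref{sec:build}.

\subsection{The Adversary}\label{sec:adv}

\paragraph{Active items.}
The \emph{recency order} is the list that \MTF would have on the requests issued so far. A request to $y$ \emph{overtakes} the items that precede $y$ in the recency order just before this request. The \emph{age} of an item is the number of steps made since its last request; it is infinite if there was none.

Before each step the adversary chooses a number $a$ and declares the first $a$ items of the recency order \emph{active}. It always requests an active item, so a request changes neither the active set nor the order of the inactive items. The request \emph{bypasses} the active items that are behind the requested item in the list of \ALG. A step is \emph{cruel} if it requests the last active item in the list of \ALG, and so bypasses nothing.

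\paragraph{Parameters.}
We choose three absolute constants, in this order: a large integer $K$, a small rational $\varepsilon>0$, and a large integer $K'$. We set
\[
h=\varepsilon n,\quad k=2000h,\quad f=\frac{64k^2}{h},\quad m=\frac{n-2f}{4},\quad
\eta=\frac{k^2}{2n^2},\quad \lambda=\frac1{100K}.
\]
The ratios $k/h$ and $f/h$ do not depend on the three constants, and $\eta$ does not depend on $n$. We take $\varepsilon$ so small that $m\ge n/5$ and $f\le m/100$. We let $n$ be a multiple of a suitable constant, so that all set sizes and numbers of steps below are integers.

\paragraph{Phases.}
The sequence consists of \emph{phases}, and each phase has a \emph{build part} followed by a \emph{reset part}. We call the recency order at the start of a phase its \emph{starting order}. We divide the starting order, from front to back, into six blocks
\[
V_1,\ F_1,\ V_2,\ F_2,\ V_3,\ V_4,\qquad\text{where } |V_i|=m \text{ and } |F_i|=f.
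\]
The build part aims to create the pattern~\eqref{eq:pattern}, with a set of items in the role of $x$ and another in the role of $y$. It has six stages.
\begin{enumerate}
\item Let exactly $V_1\cup F_1$ be active. Make $k$ steps, each requesting the last item in the list of \ALG among the active items not yet requested in this stage.
\item Activate $V_2$ and make $2(m-f)$ cruel steps.
\item Activate $F_2$ and make $h$ steps by the rule of Stage~1.
\item Activate $V_3$ and make $2(m-f)$ cruel steps.
\item Let $X$ be the set of items of $F_2$ that were requested in Stage~3 but not in Stage~4. Make $11f$ steps, each requesting the last item in the list of \ALG among the active items outside $X$.
\item Activate $V_4$ and make $K$ \emph{rounds}, each consisting of $3n$ cruel steps.
\end{enumerate}

The reset part consists of cruel steps. All items are active during its first $2n$ steps. Before each later step, the adversary repeats the following for as long as possible: if the number $a$ of active items exceeds $\eta n$ and the least recent active item has age at least $(2-\eta)a$, it deactivates that item. The phase ends as soon as $a=\eta n$, or after $2n(K'+1)$ steps of the reset part, whichever comes first. A phase therefore has at most $\Lambda n$ steps, where $\Lambda=3K+2K'+4$.

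\paragraph{The online cost.}
For a phase, let $A$ be the sum of $a-1$ over its steps. Let $L$ be its total number of overtakings and $B$ its total number of bypasses, counting one for each overtaken or bypassed item. Only Stages 1, 3 and 5 bypass anything, and
\begin{equation}\label{eq:B}
B\le \half k^2+\half h^2+11f|X|\le k^2+11f|X|,\qquad\text{where } |X|\le h.
\end{equation}
In the next three lemmas the sums range over the phases of $\sigma$.

\begin{lemma}\label{lem:online}
$\ALG(\sigma)\ge\sum(A+L-3B)-n^2$.
\end{lemma}

\begin{proof}
The access cost is at least $\sum(A-B)$. To count swaps, fix a pair. The requests at which one of its items overtakes the other alternate between the two items, and both items are active at each such request. If such a request does not bypass the other item, it is a request to the rear item of the pair. So \ALG swaps the pair between any two consecutive such requests, unless one of them is a bypass. A pair with $r$ overtakings and $b$ bypasses is thus swapped at least $r-1-2b$ times. Summing over all pairs gives the claim.
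\end{proof}

\subsection{Three Offline Strategies}\label{sec:off}

We specify a strategy by the list on which it serves each request, and we let it rearrange the list before step $1$. Postponing this first rearrangement would cost at most $n$ more.

\subsubsection{A lazy version of Move-To-Front}

Cut a phase into \emph{windows}, that is, intervals of steps. For a step $t$ and an item $x$, call $(t,x)$ \emph{saved} if the request $\sigma^t$ overtakes $x$ and, in the part of its window after step $t$, item $x$ is requested but item $\sigma^t$ is not. Let $S$ be the largest number of saved pairs $(t,x)$ over all ways of cutting the phase.

\begin{lemma}\label{lem:lazy}
$\OPT(\sigma)\le\sum(L-S)+n$.
\end{lemma}

\begin{proof}
Cut every phase in the best way. An item is \emph{pending} at step $t$ if it is requested at step $t$ or later in the same window. The list for step $t$ has the pending items first and the others after them, each group in the recency order. There is one exception: if $\sigma^t$ is requested again later in the window, it is put at the front.

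Fix a pair $\{x,y\}$ and call the item that is ahead in this list the \emph{leader}. We treat the initial leader as requested at step $0$, in a window of its own. By the definition of the list, at a request to $y$ in step $t$ the leader is $x$ if $(t,x)$ is saved, and $y$ otherwise.

Let $u<t$ be consecutive requests to the pair, with $\sigma^u=x$. We claim that the leader changes at most once from step $u$ to step $t$. At steps $u+1,\dots,t$, item $x$ is the more recent one.
\begin{itemize}
\item Suppose that $\sigma^t=x$. Then $(u,y)$ is not saved, and $x$ is pending whenever $y$ is. So $x$ leads throughout.
\item Suppose that $\sigma^t=y$, and consider the steps strictly between $u$ and $t$. At those before the window of $t$, neither item is pending and $x$ leads. At those inside this window, $y$ is pending and the status of $x$ is constant. If $x$ is pending, it leads at all of them. If it is not, then $y$ leads at all of them and at step $t$. So the lead can pass only from $x$ to $y$ after step $u$. Finally, if $y$ leads already at step $u$, then $(u,y)$ is saved. In this case $t$ is in the window of $u$ and $x$ is no longer pending, so $y$ leads throughout.
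\end{itemize}
After the last request to the pair, the leader does not change. Hence the number of swaps of the pair equals the number of changes in the sequence of leaders at its requests.

Without saved pairs, this is the number of overtakings within $\{x,y\}$, and all accesses are free for $\{x,y\}$. If $\sigma^t=y$ and $(t,x)$ is saved, then the previous and the next request to the pair both go to $x$. Moreover, the next one is not saved with respect to $y$, so saved requests are never consecutive. Each of them therefore removes two swaps and adds one unit of access cost.
\end{proof}

We will bound $S$ either by making a single cut or by the following lemma. Call $(t,x)$ \emph{$\ell$-stable} if $\sigma^t$ overtakes $x$, the next request to $x$ is at a step $u\le t+6n$ of the same phase, and item $\sigma^t$ is not requested at any of the steps $t+1,\dots,u+\ell-1$ of this phase.

\begin{lemma}\label{lem:stable}
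If $1\le\ell\le n$ and a phase has $M$ pairs that are $\ell$-stable, then $S\ge M\ell/(7n)$.
\end{lemma}

\begin{proof}
Choose a uniformly random residue modulo $7n$, and cut after every step with this residue. For a stable pair $(t,x)$, with probability $\ell/(7n)$ one of $u,\dots,u+\ell-1$ has the chosen residue. In that event there is no cut between $t$ and $u$, and their window ends by step $u+\ell-1$. So $(t,x)$ is saved.
\end{proof}

\subsubsection{Two opposite lists}

In the build part, call an item \emph{live} if it is active. In the reset part, call it \emph{live} if it is requested at the current or a later step of the phase. Live items are always active. Let $I$ be the sum, over the steps of the reset part, of the number of active items that are not live.

A \emph{rectangle} $(P,D,J)$ consists of disjoint item sets $P$ and $D$ and an interval $J$ of steps of the build part, such that the items of $D$ are active and not requested throughout $J$. Let $r$ be the number of requests to $P$ in $J$. The rectangle is \emph{early} if all of $P$ precedes all of $D$ in the starting order and $J$ begins with the stage in which the items of $D$ are activated. Its \emph{value} is
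\[
|D|\cdot r\quad\text{if it is early},\qquad\qquad |D|\cdot(r-2|P|)\quad\text{otherwise}.
\]
Let $T\ge0$ be the largest value of a rectangle in the phase.

\begin{lemma}\label{lem:two}
$2\cdot\OPT(\sigma)\le\sum(A+n^2-I-T)+2n$.
\end{lemma}

\begin{proof}
For each phase, fix a linear order $\rho$ of all items. The first strategy puts the live items first, in the order $\rho$, and the other items after them, in the recency order. The second does the same with the reverse of $\rho$. Between phases, both strategies pass through the recency order.

The two strategies together pay the number of live items minus $1$ for an access. This sums to $A-I$ over the phase. For a fixed pair, both lists follow the starting order until both items are live. The lists then disagree until one of the items stops being live in the reset part. From then on, both follow the final recency order of the phase. Each of these two transitions costs one swap in total, so there are at most $n^2$ swaps in the phase.

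Now let $(P,D,J)$ have value $T$. Choose $\rho$ so that $P$ and $D$ are intervals, with $P$ immediately before $D$. During $J$, let the second strategy exchange these two intervals, so that it too has the live items of $P$ ahead of $D$. This affects only the pairs in $P\times D$, and it reduces the access cost by $|D|\cdot r$. The order of each such pair is altered during one interval of steps, which costs at most two extra swaps. If the rectangle is early, there are no extra swaps, since the swap that puts an item of $D$ ahead of an item of $P$ is only postponed.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}\label{sec:proof}

For suitable $K$, $\varepsilon$ and $K'$, the following two lemmas hold in every phase, whatever \ALG does.

\begin{lemma}\label{lem:reset}
$I\ge(1-\eta)n^2$ or $S\ge3n^2$.
\end{lemma}

\begin{lemma}\label{lem:build}
$\max\{S,T\}\ge3B+k^2$.
\end{lemma}

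\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Lemmas~\ref{lem:online}, \ref{lem:lazy} and~\ref{lem:two},
\[
\ALG(\sigma)-3\cdot\OPT(\sigma)\;\ge\;\sum\,(S+T+I-n^2-3B)\;-\;n^2-3n .
\]
If $I\ge(1-\eta)n^2$ in a phase, then by Lemma~\ref{lem:build} its term is at least $k^2-\eta n^2=\eta n^2$. Otherwise $S\ge3n^2$, while $3B\le n^2$ by~\eqref{eq:B}, so its term is again at least $\eta n^2$.

In the full cost model, the left side decreases by $2$ per step, hence by at most $2\Lambda n$ per phase. Let $n\ge4\Lambda/\eta$. After $N$ phases we have, in either model,
\[
\ALG(\sigma)-3\cdot\OPT(\sigma)\ge \half N\eta n^2-n^2-3n
\qquad\text{and}\qquad \OPT(\sigma)\le N\Lambda n^2,
\]
where the second bound holds because a fixed list pays at most $n$ per step. For $\delta=\eta/(4\Lambda)$, the difference $\ALG(\sigma)-(3+\delta)\OPT(\sigma)$ thus tends to infinity with $N$.

This proves the theorem for one list length $n_0$. An algorithm for a longer list induces one for its first $n_0$ items: never request the other items, and omit them from the list. The induced algorithm pays no more, and the optimum for the longer list is no larger than for the shorter one. So the bound holds for all $n\ge n_0$.
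\end{proof}

\subsection{Proof of Lemma~\ref{lem:reset}}\label{sec:reset}

Suppose first that the phase ends with $\eta n$ active items. An item that is deactivated when $a$ items are active is not requested again in the phase. Nor was it requested in the preceding $\lceil(2-\eta)a\rceil\le2n$ steps, all of which belong to the reset part. It is active but not live at each of these steps. Since $\eta\le\half$,
\[
I\ge\sum_{a=\eta n+1}^{n}(2-\eta)a\ge(1-\eta/2)(1-\eta^2)\,n^2\ge(1-\eta)n^2 .
\]

Otherwise, divide the reset part after its first $2n$ steps into $K'$ \emph{epochs} of $2n$ steps. At each step of an epoch, every active item has age less than $2-\eta$ times the number of active items. Let $\ell=\eta^2n/4$.

Consider an epoch. Let $a>\eta n$ be the number of active items at its first step, and let $E$ consist of the $\ell$ least recent of them. By the bound on ages, every item of $E$ is requested or deactivated during the epoch. Suppose that $x\in E$ is requested, and let $u$ be its first request in the epoch. Between the previous request to $x$ and step $u$ there are fewer than $(2-\eta)a$ requests, and they involve at least $a-\ell$ distinct items. The number of items requested exactly once in this interval is therefore at least
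\[
2(a-\ell)-(2-\eta)a=\eta a-2\ell\ge2\ell .
\]
At least $\ell$ of them are not requested at steps $u+1,\dots,u+\ell-1$. If $t$ is the step in the interval at which such an item is requested, then $(t,x)$ is $\ell$-stable.

At most $n$ deactivations occur in the reset part, so the epochs contain at least $K'\ell-n$ such requests $u$. They give distinct stable pairs, because $(t,x)$ determines $u$. By Lemma~\ref{lem:stable},
\[
S\ge(K'\ell-n)\cdot\ell^2/(7n).
\]
As $\ell/n$ is a positive constant, this is at least $3n^2$ for a large enough constant $K'$.\qed

\subsection{Proof of Lemma~\ref{lem:build}}\label{sec:build}

Let $G=\max\{S,T\}$, and suppose for a contradiction that $G<3B+k^2$. By~\eqref{eq:B} and $4k^2=fh/16$,
\begin{equation}\label{eq:G}
G\le fh/16+33f|X|\le34fh=Ch^2,
\end{equation}
where $C=34f/h$ does not depend on $K$ or $\varepsilon$. We show that Stages 1--5 start an alternation on many pairs, and that the alternation lasts through Stage~6. This will make $S$ larger than $Ch^2$.

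\subsubsection{Starting the alternation}

The \emph{new block} of Stages 1, 2, 3, 4 is $F_1$, $V_2$, $F_2$, $V_3$, respectively. The items that precede the new block in the starting order are \emph{old} in that stage. Let $g=4G/f$, so that $g\le136h$.

\begin{claim}\label{cl:old}
In each of Stages 1--4, at most $g$ distinct old items are requested.
\end{claim}

\begin{proof}
The new block contains a set $Q$ of $f$ items that are requested at most once in the stage. In Stages 1 and 3 we take the whole block. Stages 2 and 4 have $2(m-f)$ steps, so at most $m-f$ items are requested twice or more. Let $J$ be the shortest prefix of the stage in which $f/2$ items of $Q$ are requested, or the whole stage if there is no such prefix.

Let $P$ be the set of old items requested in $J$, and let $D$ be the set of items of $Q$ not requested in $J$. Then $(P,D,J)$ is an early rectangle of value at least $|P|f/2$, so $|P|\le2G/f$.

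Let $P'$ be the set of old items requested in the stage after $J$. If $P'\ne\emptyset$, then $J$ contains $f/2$ requests to items of $Q$. Each of them is the first request to its item in the phase, so it overtakes all old items. Its item is not requested again in the stage. A single cut at the end of the stage thus saves at least $|P'|f/2$ pairs, and $|P'|\le2G/f$.
\end{proof}

Let $Y_0$ be the set of items of $F_1$ that are requested in Stage~1 but not in Stages 2--4. Let $Y$ consist of those items of $Y_0$ that are requested in Stage~5.

\begin{claim}\label{cl:XY}
$|X|\ge h/530$ and $|Y|\ge h$.
\end{claim}

\begin{proof}
Stage~3 requests $h$ distinct items. By Claim~\ref{cl:old} for Stages 3 and 4, and by~\eqref{eq:G},
\[
h\le|X|+2g=|X|+8G/f\le h/2+265|X|,
\]
which is the first bound. In the same way, $|Y_0|\ge k-4g$.

Let $J$ consist of Stages 2--5. It has at least $4m+7f$ steps. Let $P$ be the set of all items requested in $J$. If $|P\cap V_1|\le f$, then $|P|\le2m+3f$, because $V_4$ is inactive. The rectangle $(P,V_1\setminus P,J)$ would then have value at least $(m-f)f>34fh$, contrary to~\eqref{eq:G}. So more than $f$ items of $V_1$ are requested in $J$.

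An item of $Y_0\setminus Y$ is requested only once in Stages 1--5, namely in Stage~1, and this request overtakes all of $V_1$. A single cut at the end of Stage~5 therefore saves at least $f\,|Y_0\setminus Y|$ pairs. Hence $|Y_0\setminus Y|\le G/f\le g$, and $|Y|\ge k-5g\ge h$.
\end{proof}

\subsubsection{Regular items}

For $z\in X\cup Y$, let $z_1<z_2<\cdots$ be the steps of the build part at which $z$ is requested. Let $U_j(z)$ be the set of items overtaken at step $z_{j+1}$. For $j\ge1$, these are the items requested strictly between steps $z_j$ and $z_{j+1}$. We call $z$ \emph{regular} if it satisfies the following conditions for every $V\in\{V_1,\dots,V_4\}$.
\begin{enumerate}
\item[(R1)] Item $z$ is requested in every round of Stage~6. In particular, $z_1,\dots,z_{K+1}$ exist.
\item[(R2)] For $1\le j\le K$, we have $|U_{j-1}(z)\cap U_j(z)|\le\lambda n$.
\item[(R3)] For $1\le j<K$, if $V$ is active at step $z_j$, then $|V\setminus(U_j(z)\cup U_{j+1}(z))|\le\lambda n$.
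\item[(R4)] For $1\le j\le K$, if $V$ is inactive at step $z_j$ and active at step $z_{j+1}$, then $|V\setminus U_j(z)|\le\lambda n$.
\end{enumerate}

\begin{claim}\label{cl:reg}
If $\varepsilon$ is small enough in terms of $K$, then each of $X$ and $Y$ contains at least $h/1000$ regular items.
\end{claim}

\begin{proof}
For a round $J$, let $D$ be the set of items of $X\cup Y$ not requested in $J$, and let $P$ contain all other items of the list. This rectangle has value at least $|D|(3n-2n)$. So at most $KG/n$ items violate (R1). From now on we consider only items that satisfy (R1).

Divide every stage into \emph{cells} of at most $\lambda n/4$ consecutive steps. The build part has at most $(3K+2)n$ steps, so the number of cells can be bounded by a function of $K$ alone.

Suppose that $z$ violates (R2) for $j$, and let $\tau$ be the last step before the cell containing $z_{j+1}$. At least $\lambda n/2$ of the items overtaken at step $z_j$ are requested in $(z_j,\tau]$, while $z$ is not. So a single cut after step $\tau$ saves at least $\lambda n/2$ pairs of the form $(z_j,v)$. At most $2G/(\lambda n)$ violators can therefore share the same $\tau$.

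Suppose that $z$ violates (R3) for $j$ and $V$, and let $J$ be the union of the cells that meet $[z_j,z_{j+2}]$. Block $V$ is active throughout $J$, and the set $D$ of its items not requested in $J$ has size at least $\lambda n/2$. Let $P$ consist of the violators that share the same $V$ and $J$. Each of them is requested at least three times in $J$, so $(P,D,J)$ has value at least $|P|\lambda n/2$. Hence $|P|\le2G/(\lambda n)$.

Suppose that $z$ violates (R4) for $j$ and $V$. Let $J$ run from the activation of $V$ to the end of the cell containing $z_{j+1}$, and define $D$ and $P$ as in the previous case. Again $|D|\ge\lambda n/2$. The items of $P$ were active before $V$, so the rectangle is early. Each of them is requested in $J$, and again $|P|\le2G/(\lambda n)$.

Altogether, at most $C_KG/n\le C_KC\varepsilon h$ items are not regular, where $C_K$ depends only on $K$. For small $\varepsilon$ this is at most $h/2000$, and Claim~\ref{cl:XY} completes the proof.
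\end{proof}

Say that a set \emph{covers} a block $V_i$ if it contains all but at most $m/10$ of its items, and \emph{avoids} $V_i$ if it contains at most $m/10$ of them.

\begin{claim}\label{cl:cover}
Let $x\in X$ and $y\in Y$ be regular, and let $1\le j\le K$. Each of $U_j(x)$ and $U_j(y)$ covers the two blocks given below and avoids the other two of $V_1,\dots,V_4$.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
 & $j$ odd & $j$ even\\
\hline
$U_j(x)$ & $V_3,\ V_4$ & $V_1,\ V_2$\\
$U_j(y)$ & $V_2,\ V_3$ & $V_1,\ V_4$\\
\hline
\end{tabular}
\end{center}
\end{claim}

\begin{proof}
Fix $z\in\{x,y\}$ and $V\in\{V_1,\dots,V_4\}$. Let $e$ be the number of requests to $z$ in the phase before $V$ is activated, and suppose that $e\le K$. If $e=0$, then $V$ precedes $z$ in the starting order, so $V\subseteq U_0(z)$. If $e\ge1$, then $U_e(z)$ misses at most $\lambda n$ items of $V$ by (R4).

In both cases $V$ is active from step $z_{e+1}$ on. By (R2), $U_{e+1}(z)$ contains at most $2\lambda n$ items of $V$. By (R3), $U_{e+2}(z)$ then misses at most $3\lambda n$ of them, and so on. The error grows by at most $\lambda n$ with each index, and $(K+1)\lambda n\le n/50\le m/10$. Hence, for $e\le j\le K$, the set $U_j(z)$ covers $V$ if $j-e$ is even and avoids $V$ if $j-e$ is odd. For $1\le j<e$, it is disjoint from $V$.

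It remains to find $e$. Step $x_1$ is in Stage~3 and step $x_2$ is in Stage~6, so for $x$ the four blocks have $e=0,0,1,1$. Step $y_1$ is in Stage~1 and step $y_2$ is in Stage~5, so for $y$ the blocks $V_1,V_2,V_3$ have $e=0,1,1$. In particular, $U_2(y)$ covers $V_1$. Since Stage~5 has only $11f<0.9m$ steps, $y_3$ is in Stage~6. So $e=2$ for $y$ and $V_4$.
\end{proof}

\subsubsection{The alternation persists}

Let $x\in X$ and $y\in Y$ be regular, and let $1\le i,j\le K$. By Claim~\ref{cl:cover}, each of the sets $U_i(x)$ and $U_j(y)$ covers a block that the other one avoids. Thus
\begin{equation}\label{eq:diff}
|U_i(x)\setminus U_j(y)|\ge0.8m\ge n/7\qquad\text{and}\qquad |U_j(y)\setminus U_i(x)|\ge0.8m\ge n/7 .
\end{equation}
It follows that neither of the intervals $(x_i,x_{i+1})$ and $(y_j,y_{j+1})$ contains the other. The stages give $y_1<x_1<y_2$, and so, by induction,
\[
y_1<x_1<y_2<x_2<\dots<y_K<x_K<y_{K+1}.
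\]

We now check that $(y_j,x)$ is $(n/7)$-stable for $3\le j\le K$. The request at step $y_j$ overtakes $x$, because $y_{j-1}<x_{j-1}<y_j$. The next request to $x$ is at step $x_j$. Both $x_{j-1}$ and $x_j$ lie in Stage~6, so (R1) gives $x_j-y_j<x_j-x_{j-1}\le6n$. Finally, the items of $U_j(y)\setminus U_{j-1}(x)$ are requested in $(y_j,y_{j+1})$ but not in $(y_j,x_j)$. By~\eqref{eq:diff}, this implies $y_{j+1}\ge x_j+n/7$.

By Claim~\ref{cl:reg} and Lemma~\ref{lem:stable},
\[
G\ge S\ge\frac{K-2}{49}\Bigl(\frac{h}{1000}\Bigr)^2 .
\]
We fix $K$ so that the right side exceeds $Ch^2$, which is possible because $C$ does not depend on $K$ or $\varepsilon$. We then fix $\varepsilon$ as Claim~\ref{cl:reg} requires. This contradicts~\eqref{eq:G} and proves Lemma~\ref{lem:build}.\qed

\section{Final Remarks}

The optimal deterministic ratio for \LUP lies between $3+\delta$ and $4\cos^2(\pi/7)$, and finding its value is the main remaining problem. We made no attempt to optimize $\delta$. Our lower bound needs very long lists, so it is consistent with the computational results of~\cite{FPM} for at most six items. It would be interesting to know the smallest list length for which ratio $3$ is impossible.

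We do not know whether our analysis of \SOA is tight. It applies the same convex combination to every request, regardless of how many pairs are in each state. In the pattern~\eqref{eq:pattern}, however, the alternating pairs are a small minority. An analysis that takes such counts into account may give a better upper bound.

\end{document}
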